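\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lcal}{\mathcal L}
\newcommand{\dcal}{\mathcal D}
\newcommand{\ecal}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Centrally symmetric analytic domains: a short proof]
{Spectral determination of centrally symmetric analytic plane domains:
a short proof and an exceptional angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hezari and Zelditch that, under generic
conditions on a bouncing ball orbit, a centrally symmetric analytic plane domain
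is determined among such domains by its Dirichlet (resp.\ Neumann) spectrum. The
wave invariants are computed from scratch, using Rellich's identity and one
differentiation of an oscillatory integral. One Floquet angle allowed by the
original statement, $\alpha=\pi/2$, has to be excluded; the original proof also
fails there. For this angle we prove determination for almost every $9$-jet of
the boundary, and we show that the invariants used in both proofs do not always
determine its Taylor series.
\end{abstract}

\maketitle
\refstepcounter{section}

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with real analytic
boundary, invariant under $\sigma(z)=-z$. A `bouncing ball' orbit $\gamma$ is a
billiard trajectory running back and forth along a segment in $\Omega$ which is
orthogonal to $\partial\Omega$ at its two ends. Suppose that the segment passes
through the origin and has length $L$. After a rotation it lies on the $y$-axis,
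and near its ends the boundary is given by
$$y=f(x)\quad\text{and}\quad y=-f(-x),\qquad f(0)=L/2,\quad f'(0)=0.$$
The purpose of this note is to recover $f$ from the spectrum by a direct
calculation.

Let $P_\gamma$ be the linear Poincar\'e map. In the elliptic case we write its
eigenvalues as $e^{\pm i\alpha}$, $0<\alpha\le\pi$. Following Hezari and
Zelditch \cite{HZ21}, we say that $\Omega\in\dcal_L$ if it has an orbit $\gamma$
as above such that:
\begin{enumerate}
\item $\det(I-P_\gamma)\ne0$.
\item If $\gamma$ is elliptic, then $\cos\frac\alpha2\notin\{0,\frac12,1\}$.
\item $f'''(0)\neq0$.
\item The only closed billiard trajectories of lengths $2L$ and $4L$ are
$\gamma$ and $\gamma^2$.
\end{enumerate}
As usual in the Poisson relation, trajectories in (4) may glide along the
boundary. For a convex domain, (4) thus includes the condition
$4L\ne|\partial\Omega|$.

\begin{theo}\label{MAIN}
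Let $\Omega\in\dcal_L$, and in the elliptic case assume that $\alpha\ne\pi/2$.
Then every domain in $\dcal_L$ with the same Dirichlet (resp.\ Neumann) spectrum
as $\Omega$ is isometric to $\Omega$.
\end{theo}

This is \cite[Theorem 1.1]{HZ21}, except that the statement there allows
$\alpha=\pi/2$. \emph{For that one angle we do not obtain the full statement,
and it is not proved in \cite{HZ21} either.} The argument in
\cite[Section 3]{HZ21} (we refer to the arXiv version) divides by the diagonal
entry $h^{11}_4$ of the inverse Hessian of the length function of $\gamma^2$.
This entry vanishes exactly when $\alpha=\pi/2$; see \eqref{h} below. Our second
result settles almost all of the missing case, and shows that no formal
calculation with the invariants of $\gamma$ and $\gamma^2$ can settle the rest.

\begin{theo}\label{RES}
Fix $L$ and the boundary condition, and let $\alpha=\pi/2$.
\begin{itemize}
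\item[(i)] There is a set $\mathcal Z\subset\R^7$ of measure zero such that the
conclusion of Theorem \ref{MAIN} holds for every $\Omega\in\dcal_L$ with this
angle and with $(f^{(3)}(0),\dots,f^{(9)}(0))\notin\mathcal Z$.
\item[(ii)] There are smooth germs $f,g$ with this angle, with
$f'''(0)=g'''(0)\ne0$ and $f^{(5)}(0)\ne g^{(5)}(0)$, for which all the wave
invariants of $\gamma$ and $\gamma^2$ agree.
\end{itemize}
\end{theo}

Part (ii) is not a counterexample to the statement in \cite{HZ21}: we do not
claim that the germs are analytic, or that they come from isospectral domains.

Analytic domains with the two symmetries of an ellipse were studied in
\cite{CdV,Z00,ISZ}, and those with one mirror symmetry by Zelditch \cite{Z09}.
The proof in \cite{HZ21} rests on the formula of \cite{Z09} for the highest
derivative terms of the wave invariants. That formula is derived by regularizing
the Balian--Bloch expansion of the resolvent, and then sorting the Feynman
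diagrams of the resulting integrals. Another derivation, through layer
potentials and a monodromy operator, is given in \cite{HZ10} for the even
derivatives. In addition, \cite{HZ21} uses Chebyshev formulae for inverse
Hessians, and a case by case study of Maslov indices to find $f''(0)$.

We use none of these results. We quote only the propagation of singularities,
the basic symbol calculus and the stationary phase formula. The first
simplification is that the amplitude in the trace formula need not be computed.
It is enough to know that it respects $x\mapsto-x$, and that each power of
$k^{-1}$ brings at most one more derivative of $f$. Both facts can be read off
from the reflection of plane waves. The second is that we differentiate the
whole expansion with respect to one Taylor coefficient of $f$. Only the leading
term of the derivative matters, and it is a single Gaussian moment. Finally,
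$f''(0)$ is read off from the quotient of the leading coefficients at $4L$ and
$2L$.

Several ideas are borrowed. The plan of separating $f^{(2j-1)}(0)$ from
$f^{(2j)}(0)$ by comparing cubic sums of inverse Hessian entries is due to
Zelditch \cite{Z09}, and Propositions \ref{TRACE} and \ref{TOP} are versions of
his results with different proofs. That the phase of the leading invariant
removes the ambiguity in $f''(0)$ was found in \cite{HZ21}. Reductions of the
wave trace to the boundary by formulae of Rellich--Hadamard type appear in
\cite{HZ12,EPT,Vig}, and the multiple reflection parametrix goes back to
\cite{Ch,GM}.

The proof of Theorem \ref{MAIN} occupies Sections \ref{S2} and \ref{S3}. Section
\ref{S4} is needed only for Theorem \ref{RES}.

\section{The wave trace near a bouncing ball orbit}\label{S2}

We rescale so that $L=1$ and write
$$f(x)=\tfrac12+f_2x^2+f_3x^3+\cdots,\qquad c=1+2f_2,\qquad X(x)=(x,f(x)).$$
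The upper and lower boundary arcs are parametrized by $X(x)$ and $-X(x)$.
Throughout, $N\in\{2,4\}$ is the number of reflections, and also the length, of
the orbit $\gamma^{N/2}$.

\subsection{The length function}
The link from $X(x')$ to $-X(x)$ has length
\begin{equation}\label{S}
S(x,x')=|X(x)+X(x')|=\sqrt{(f(x)+f(x'))^2+(x+x')^2}.
\end{equation}
With indices modulo $N$, a closed polygon with $N$ such links has length
$$\lcal_N(x)=\sum_{p=1}^NS(x_p,x_{p+1})=N+\tfrac12Hx\cdot x+V(x),$$
where, by expanding the square root,
\begin{equation}\label{HV}
(Hx)_p=x_{p-1}+2cx_p+x_{p+1},\qquad V(x)=2f_3\sum_px_p^3+O(|x|^4).
\end{equation}
The linearized law of reflection is $x_{p+1}=-2cx_p-x_{p-1}$, so
$\Tr P_\gamma=4c^2-2$, and $|c|=\cos\frac\alpha2$ in the elliptic case. The first
two conditions on $\dcal_1$ therefore say that $c\notin\{0,\pm\frac12,\pm1\}$,
while $\alpha=\pi/2$ means $2c^2=1$. The eigenvalues of $H$ are
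\begin{equation}\label{EIG}
2c+2,\ 2c-2\quad(N=2),\qquad\qquad 2c+2,\ 2c-2,\ 2c,\ 2c\quad(N=4).
\end{equation}
In particular $H$ is invertible.

\subsection{The trace as an integral over polygons}
Let $\lambda_j^2$ be the eigenvalues, $u_j$ real orthonormal eigenfunctions, and
$w(t)=\sum_j\cos t\lambda_j$ the wave trace. Let $\nu$ be the outward unit
normal. Of the two Cauchy data $u|_{\partial\Omega}$ and
$\partial_\nu u|_{\partial\Omega}$, we denote by $Bu$ the one which the boundary
condition sets to zero, and by $B'u$ the other. Put
$$K(t,z,z')=\sum_j\frac{\sin t\lambda_j}{\lambda_j}\,B'u_j(z)\,B'u_j(z'),
\qquad z,z'\in\partial\Omega .$$
We use the Melrose--Sj\"ostrand theorem on propagation of singularities
\cite{MS} in its usual form for boundary data (see also
\cite[Section 3]{HHHZ}): \emph{if $(t,\tau;z,\zeta;z',-\zeta')\in WF(K)$ and
$t>0$, then $\tau\ne0$, and a generalized billiard trajectory of length $t$ runs
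from $z'$ to $z$ with initial and final tangential velocities $-\zeta'/\tau$ and
$-\zeta/\tau$.}

\begin{defi}
Let $a\sim\sum_{m\ge0}(ik)^{-m}a_m$ be an amplitude constructed from $f$,
depending on variables $x_1,x_2,\dots$ and possibly on a fiber variable $\xi$.
We call it \emph{admissible} if, near the origin, each $a_m$ is a real smooth
function, the same for all $f$, of these variables and of the numbers
$f^{(j)}(x_p)$ with $0\le j\le m+1$.
\end{defi}

\begin{prop}\label{TRACE}
Let $\Omega\in\dcal_1$, and let $\rho\in C_0^\infty(\R)$ equal one near $N$ and
have sufficiently small support. Then, as $k\to+\infty$,
\begin{equation}\label{INT}
\int\rho(t)e^{ikt}w'(t)\,dt
=C_N\,k^{1+N/2}\int_{\R^N}e^{ik\lcal_N(x)}a(x,k)\,dx+O(k^{-\infty}).
\end{equation}
Here $C_N\ne0$ is independent of $\Omega$, and $a$ is admissible and supported
near $0$. Its leading term satisfies $a_0(0)=1$, and is unchanged when all the
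arguments $x_p$ and $f'(x_p)$ change sign together.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to the boundary.} The vector field
$(\lambda_j^2u_j^2-|\nabla u_j|^2)z+2(z\cdot\nabla u_j)\nabla u_j$ has
divergence $2\lambda_j^2u_j^2$. Integrating over $\Omega$ gives Rellich's
identity \cite{Re}. Multiplying it by $\lambda_j^{-1}\sin t\lambda_j$ and
summing, we get
$$-2w'(t)=\Tr_{\partial\Omega}QK(t),\qquad
Q=\begin{cases}z\cdot\nu&\text{(Dirichlet)},\\
-(z\cdot\nu)\partial_t^2+\partial_s(z\cdot\nu)\partial_s&\text{(Neumann)},
\end{cases}$$
where $s$ is arclength. Only points of $WF(K)$ with $(z,\zeta)=(z',\zeta')$,
that is closed trajectories, can contribute singularities to this trace. By the
multiplicity condition, at $t=N$ these lie over the two ends of $\gamma$ and
have $\zeta=0$. The two ends contribute equally, by symmetry.

From now on we identify a family of operators depending on $k$ with the operator
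which acts by this family on the $e^{-ikt}$ component of a function of time. We
work microlocally in $k>0$ and discard smoothing operators. Let
$\Psi=\psi(x)\psi(D_x/k)$ on the upper arc, where $\psi$ is an even cutoff with
small support, equal to one near $0$. Since $WF(K)$ is closed, we may replace
$w'(t)$ in \eqref{INT} by $-\Tr QK(t)\Psi$.

\emph{Step 2: One link.} Let $\omega=(\sin\theta,\cos\theta)$, and let $\chi$ be
another even cutoff at $0$. We take the support of $\psi$ so small that all rays
considered below stay where $\chi=1$. The superposition of plane waves
$$\ecal v(z)=\frac k{2\pi}\iint e^{ik(X(x')-z)\cdot\omega}
\chi(\theta)\chi(x')v(x')\,dx'\,d\theta$$
defines an exact solution of the wave equation. Near $\gamma$, its singularities
leave the upper arc at the singularities of $v$ and move downward along straight
lines at unit speed. Let $Av$ and $A'v$ be the data $B\ecal v$ and $B'\ecal v$
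on the upper arc, and let $Tv$ and $T'v$ be the same data on the lower arc. A
normal derivative just multiplies the integrand by $-ik\,\nu\cdot\omega$. In the
following three assertions we suppress constant factors and powers of $k$, which
do not depend on $f$.

(a) \emph{$A$ and $A'$ are semiclassical pseudodifferential operators with
admissible symbols, elliptic at $x=\xi=0$.} Indeed, at $z=X(x)$ the phase is
$(x-x')\xi$, where
$$\xi=-\sin\theta-\frac{f(x)-f(x')}{x-x'}\cos\theta .$$
Taking $\xi$ as the variable of integration gives an amplitude $b(x,x',\xi)$
which is non-zero at the origin, and which is a smooth function of $\xi$,
$f'(x)$ and the difference quotient. The symbol is
$\sum_m\frac{(ik)^{-m}}{m!}\partial_\xi^m\partial_{x'}^mb|_{x'=x}$, and its
$m$-th term contains at most $m+1$ derivatives of $f$.

(b) \emph{The kernels of $T$ and $T'$ are $e^{ikS(x,x')}$ times admissible
amplitudes which are non-zero at the origin.} Indeed, at $z=-X(x)$ the phase is
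$S(x,x')\cos(\theta-\theta_0)$, where $\theta_0$ is the direction of
$X(x)+X(x')$. Stationary phase in $\theta$ gives coefficients which depend only
on $X(x)+X(x')$ and $f'(x)$.

(c) \emph{Admissibility is preserved by taking products and microlocal inverses
of pseudodifferential operators, and by applying such operators to kernels as in
(b).} In the standard expansions for these operations \cite{Zw}, a term which
gains a factor $(ik)^{-l}$ differentiates an amplitude at most $l$ times in $x$,
and the phase $S$ at most $l+1$ times. The numerical coefficients are real, and
the leading terms multiply.

\emph{Step 3: $N$ links.} Let $u$ solve the wave equation in $\Omega$, vanish in
the past, and satisfy $Bu=\phi$, where $\phi$ has compact support. By Green's
formula,
$(\partial_t^2+\lambda_j^2)\int_\Omega uu_j=\pm\int_{\partial\Omega}\phi\,B'u_j$.
Hence $B'u(t)=\pm\int K(t-t')\phi(t')\,dt'$ at times after the support of
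$\phi$. To find $K\Psi$, we take $\phi$ microlocalized by $\Psi$ and supported
near $t=0$, and put
$$\tilde u=\sum_{p=0}^N(\ecal v_p)\circ\sigma^p,\qquad
v_0=A^{-1}\phi,\qquad v_p=-A^{-1}Tv_{p-1}.$$
The function $v_p$ is singular only near $t=p$, and $Av_p+Tv_{p-1}=0$ is the
boundary condition at the $p$-th reflection. Cut $\tilde u$ off to $t>-1$ and to
a neighborhood of the segment in $\overline\Omega$. The cutoff varies only where
$\tilde u$ is smooth. So for $t<N+\frac12$ the result solves the problem for $u$
up to smooth errors which vanish in the past, and therefore differs from $u$ by
a smooth function. Near $t=N$ it follows that $B'u=T'v_{N-1}+A'v_N=M\phi$ modulo
smooth functions, where
$$M=(T'-A'A^{-1}T)(-A^{-1}T)^{N-1}A^{-1}.$$

We may thus replace $K$ by $\pm M$. By cyclicity,
$$\Tr QM\Psi=\Tr\big[A^{-1}\Psi Q\,(T'-A'A^{-1}T)\big]\big[-A^{-1}T\big]^{N-1}.$$
By Step 2, each of the $N$ factors in square brackets has a kernel $e^{ikS}$
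times an admissible amplitude. The trace is therefore an integral of the form
\eqref{INT}, with a factor $k^{1/2}$ from each link and one more factor $k$ from
$Q$ and the normal derivatives. By stationary phase it is $e^{ikN}$ times a
symbol in $k$. Its inverse Fourier transform is then singular only at $t=N$, so
inserting $\rho$ changes it by $O(k^{-\infty})$.

At the origin, $\nu\cdot\omega$ equals $1$ on the upper arc and $-1$ on the
lower arc. Hence the leading terms of $T'$ and $-A'A^{-1}T$ are equal there, and
do not cancel. Also $Q$ is elliptic there, since $z\cdot\nu=\frac12$. So
$a_0(0)\neq0$. This number depends only on $f(0)=\frac12$ and $f'(0)=0$, and we
absorb it into $C_N$. Finally, every leading term above is unchanged by the
reflection in the $y$-axis, which reverses the signs of $x$, $\theta$, $\xi$ and
$f'$. This gives the symmetry of $a_0$.
\end{proof}

\section{The Taylor coefficients of the boundary; Proof of Theorem \ref{MAIN}}
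\label{S3}

The stationary phase formula \cite[Theorem 7.7.5]{Ho} can be written as
\begin{equation}\label{SP}
\Big(\frac k{2\pi}\Big)^{N/2}\int e^{ik\lcal_N}a\,dx\sim
e^{ikN}\,\frac{e^{i\pi\sgn H/4}}{|\det H|^{1/2}}\;Z_N,\qquad
Z_N=\langle ae^{ikV}\rangle=1+\sum_{m\ge1}b_{N,m}(ik)^{-m}.
\end{equation}
Here $\langle\,\cdot\,\rangle$ is the Gaussian mean, applied term by term to the
Taylor series. That is, $\langle x_px_q\rangle=-(ik)^{-1}(H^{-1})_{pq}$, and the
mean of a monomial is the sum, over all pairings of its factors, of the products
of the means of the pairs. By Proposition \ref{TRACE}, the prefactor in
\eqref{SP} and the real numbers $b_{N,m}$ are determined by the spectrum. They
are the wave invariants of $\gamma^{N/2}$.

\subsection{The second derivative}
By \eqref{EIG}, the quotient of the values of
$e^{i\pi\sgn H/4}|\det H|^{-1/2}$ for $N=4$ and $N=2$ is
$$\frac{e^{i\pi\sgn(c)/2}}{2|c|}=\frac i{2c}.$$
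So $c$ is a spectral invariant, and we regard it as fixed from now on. Each
$b_{N,m}$ is then a smooth function of finitely many of $f_3,f_4,\dots$. We
write $\partial_n=\partial/\partial f_n$.

\subsection{The higher derivatives}
The matrix $H^{-1}$ is circulant. One checks from \eqref{HV} that its first
column $h=(h_1,\dots,h_N)$ is
\begin{equation}\label{h}
h=\frac{(c,\,-1)}{2(c^2-1)}\quad(N=2),\qquad\qquad
h=\frac{(2c^2-1,\,-c,\,1,\,-c)}{4c(c^2-1)}\quad(N=4).
\end{equation}
In both cases $\sum_qh_q=1/(2c+2)$.

\begin{prop}\label{TOP}
Suppose that $h_1\ne0$, and put
$$G_N=h_1^{-2}\sum_qh_q^3,\qquad \kappa_{N,j}=\frac3{c+1}+4(j-1)G_N .$$
Then, up to a non-zero factor depending only on $N$, $j$ and $c$, the invariant
$b_{N,j-1}$ equals
\begin{equation}\label{B}
\begin{cases}
f_4-\frac12\kappa_{N,2}\,f_3^2+\text{constant}&(j=2),\\[2pt]
f_{2j}-\kappa_{N,j}\,f_3f_{2j-1}+\text{a function of }f_3,\dots,f_{2j-2}&(j\ge3).
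\end{cases}
\end{equation}
\end{prop}

\begin{proof}
For $n\ge3$ we have
\begin{equation}\label{DZ}
\partial_nZ_N=\big\langle(ik\,a\,\partial_n\lcal_N+\partial_na)\,e^{ikV}\big\rangle .
\end{equation}
Give each $x_p$ weight $1$ and $k$ weight $-2$, so that a term of weight $d$ has
mean $O(k^{-d/2})$. Let $O_d$ stand for terms of weight at least $d$. The
symmetry of $a_0$ gives $a=1+O_2$. Together with \eqref{S} and \eqref{HV}, this
shows that
$$ik\,\partial_n\lcal_N=2ik\sum_px_p^n+O_n,\qquad
ae^{ikV}=1+2ikf_3\sum_qx_q^3+O_2 .$$
Moreover $\partial_na=O_n$. For $m\ge1$, admissibility shows that
$k^{-m}\partial_na_m$ has weight at least $2m+n-(m+1)\ge n$. For $m=0$, the
derivative of $a_0$ with respect to its argument $f'(x_p)$ is $O_1$ by symmetry,
and it is multiplied by $nx_p^{n-1}$; the derivative with respect to $f(x_p)$ is
multiplied by $x_p^n$. Since $H$ is circulant, we conclude that
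\begin{equation}\label{KEY}
\partial_nZ_N=2Nik\,\Big\langle x_1^n\Big(1+2ikf_3\sum_qx_q^3\Big)\Big\rangle
+O(k^{-n/2}).
\end{equation}

The right side is $O(k^{1-n/2})$, so $b_{N,j-1}$ does not depend on $f_n$ for
$n>2j$. For $n=2j$ and $n=2j-1$ the error is $o(k^{1-j})$, and the means of odd
monomials vanish. It remains to insert
\begin{align*}
\langle x_1^{2j}\rangle&=(2j-1)!!\,(-ik)^{-j}\,h_1^j,\\
\langle x_1^{2j-1}x_q^3\rangle&=(2j-1)!!\,(-ik)^{-j-1}
\big(3h_1^jh_q+(2j-2)h_1^{j-2}h_q^3\big).
\end{align*}
The two terms in the second line count the pairings in which two of the last
three factors are, resp.\ are not, paired with each other. We obtain
$$\partial_{2j}b_{N,j-1}=2N(2j-1)!!\,(-h_1)^j,\qquad
\partial_{2j-1}b_{N,j-1}=-\kappa_{N,j}f_3\;\partial_{2j}b_{N,j-1},$$
and \eqref{B} follows by integration.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{MAIN}}]
We have seen that the spectrum determines $c$. Since $c\ne0$ and $2c^2\ne1$, we
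have $h_1\ne0$ for both values of $N$. By \eqref{h},
$$G_2-G_4=\frac{c^3-1}{2c^2(c^2-1)}
-\frac{(2c^2-1)^3+1-2c^3}{4c(c^2-1)(2c^2-1)^2}
=\frac{(c-1)^2(2c+1)}{2c^2(2c^2-1)^2}\ne0 .$$
Hence $\kappa_{2,j}\ne\kappa_{4,j}$ for every $j\ge2$. The two invariants
\eqref{B} with $j=2$ then determine $f_3^2$ and $f_4$. Reflecting the domain in
the $y$-axis if necessary, we may assume that $f_3>0$. If $j\ge3$ and
$f_3,\dots,f_{2j-2}$ are known, the two invariants \eqref{B} determine
$f_3f_{2j-1}$ and $f_{2j}$, and hence also $f_{2j-1}$.

After an isometry, two isospectral domains in $\dcal_1$ therefore have the same
Taylor series $f$. Their boundaries are connected closed analytic curves with an
arc in common, so they coincide.
\end{proof}

\begin{rema}
Of the two values $c=\pm\frac12$ excluded in the definition of $\dcal_1$, only
$c=-\frac12$ had to be avoided.
\end{rema}

\section{The exceptional angle; Proof of Theorem \ref{RES}}\label{S4}

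Now let $2c^2=1$. Proposition \ref{TOP} still applies for $N=2$. For $N=4$ the
diagonal of $H^{-1}$ vanishes, and each Taylor coefficient enters the expansion
later. We write $F_\mu=b_{4,\mu}$. The symbol $*$ stands for a non-zero constant
times a power of $f_3$, and $R$ for a smooth function. Both may depend on the
indices and change from one occurrence to the next.

\begin{lemm}\label{RESLEM}
$F_{2m-1}$ depends only on $f_3,\dots,f_{3m}$, and $F_{2m}$ only on
$f_3,\dots,f_{3m+1}$. Moreover,
\begin{align*}
\text{\rm(a)}&\quad\partial_{3m}F_{2m-1}=Cf_3^m,\quad C=C(m,c)\ne0&&(m\ge1),\\
\text{\rm(b)}&\quad\partial_{3m+1}F_{2m}=*f_4+R(f_3)&&(m\ge1),\\
\text{\rm(c)}&\quad\partial_{3m-1}F_{2m-1}=*f_5+R(f_3,f_4)&&(m\ge2),\\
\text{\rm(d)}&\quad\partial_{3m}F_{2m}
=\big({*f_4}+R(f_3)\big)f_5+R(f_3)f_6+R(f_3,f_4)&&(m\ge3).
\end{align*}
\end{lemm}

\begin{proof}
Let $V_d$ be the part of $V$ of degree $d\ge3$. By \eqref{S}, it is
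$2f_d\sum_qx_q^d$ plus terms involving only $f_i$ with $i\le d-2$. By
admissibility, \eqref{DZ} is a sum of means of terms
$$(ik)^{1-e+r}\,x_p^{n-j}\,U(x)\,V_{d_1}(x)\cdots V_{d_r}(x),\qquad0\le j\le e,$$
where $U$ is homogeneous of some degree $s$ and involves only $f_i$ with
$i\le e+s+1$. (The terms from $a_e\,\partial_n\lcal_4$ have $j=0$; the others
come from $\partial_na_{e-1}$.) Since $\langle x_p^2\rangle=0$, the mean
vanishes unless $s+\sum d_i=n-j+2l$ for an integer $l\ge0$. It then contributes
to $\partial_nF_\mu$ with $\mu=e-1-r+n-j+l$, so that
\begin{equation}\label{COUNT}
3\mu+3-2n=(3e-2j)+s+l+\sum_i(d_i-3).
\end{equation}
All terms on the right are non-negative, and $3e-2j\ge e$. This proves the first
assertion.

In cases (a)--(d) the left side of \eqref{COUNT} is $0,1,2,3$ respectively. A
factor $V_d$ uses up $d-3$ of this total. The factor $U$ can involve $f_4$ only
if $e+s=3$, and cannot involve higher coefficients. This gives the stated form
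of the four expressions. The terms with coefficient $C$ or $*$ come only from
$e=s=l=0$ and from the products
$$W=V_3^m,\qquad V_3^{m-1}V_4,\qquad V_3^{m-2}V_5,\qquad V_3^{m-3}V_4V_5,$$
respectively. For these, $\langle x_1^nW\rangle=n!\,(-ik)^{-n}W(h)$. The
coefficients are non-zero because, by \eqref{h}, $\sum_qh_q^d$ is a non-zero
multiple of $1+2(-c)^d$, and $2|c|^d<1$ for $d\ge3$.
\end{proof}

Consider two series $f,g$ with the same $c$ and with $f_3,g_3>0$. Put
$\delta_n=g_n-f_n$ and $D_\mu=F_\mu(g)-F_\mu(f)$. By (a) and \eqref{B}, the
invariants $F_1$, $F_2$ and $b_{2,1}$ agree if and only if
$\delta_3=\delta_4=0$, which we now assume. The other invariants of $\gamma$
agree if and only if
\begin{equation}\label{E}
\delta_{2j}=\kappa_{2,j}f_3\,\delta_{2j-1}+R_j\qquad(j\ge3),
\end{equation}
where $R_j$ is a smooth function of the $f_i,\delta_i$ with $i\le2j-2$ which
vanishes when these $\delta_i$ do. In particular
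$\delta_6=\kappa_{2,3}f_3\delta_5$. Given this, and with the $\delta_i$ held
fixed, Lemma \ref{RESLEM} shows that
\begin{equation}\label{SLOPE}
\begin{aligned}
\partial_{3m}D_{2m-1}&=0,&\partial_{3m-1}D_{2m-1}&=*\,\delta_5&&(m\ge2),\\
\partial_{3m+1}D_{2m}&=0,&\qquad\partial_{3m}D_{2m}
&=\big({*f_4}+R(f_3)\big)\delta_5\quad&&(m\ge3).
\end{aligned}
\end{equation}
Call $(f_3,f_4)$ \emph{regular} if none of the expressions $*f_4+R(f_3)$ in (b)
and in \eqref{SLOPE} vanishes. For each $f_3>0$ this excludes countably many
values of $f_4$.

\begin{proof}[\textbf{Proof of Theorem \ref{RES}(i)}]
Suppose that $f\ne g$ come from isospectral domains, reflected so that
$f_3,g_3>0$, and that $(f_3,f_4)$ is regular. Let $n$ be the first index with
$\delta_n\ne0$. Then $n\ge5$, and $n$ is odd by \eqref{E}. By (a) and (b), $n$ is
not of the form $3m$ or $3m+1$. So $n=3m-1$, and \eqref{E} gives $\delta_{3m}$
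as a constant times $f_3\delta_n$. By (a) and (c), the equation $D_{2m-1}=0$
becomes
$$*f_5+R(f_3,f_4)=0\quad(n>5),\qquad\qquad
*\big(f_5+\tfrac12\delta_5\big)+R(f_3,f_4)=0\quad(n=5).$$
In the first case $(f_3,f_4,f_5)$ lies on one of countably many graphs. In the
second, $\delta_5$ and $\delta_6$ are smooth functions of $f_3,f_4,f_5$. The
equations $D_4=0$, $D_5=0$ and \eqref{E} then give $\delta_7,\dots,\delta_{10}$,
one after another, as smooth functions of $f_3,\dots,f_8$. By \eqref{SLOPE}, the
equation $D_6=0$ now gives $f_9$ as a smooth function of $f_3,\dots,f_8$. We
take for $\mathcal Z$ the union of these graphs and of the non-regular set, for
both signs of $c$, together with its image under $f(x)\mapsto f(-x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{RES}(ii)}]
Choose a regular pair $(f_3,f_4)$. Put $\delta_5=1$ and $\delta_n=0$ for odd
$n\ge9$, and let \eqref{E} define the even $\delta_n$. Put $f_6=0$ and
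$f_{3m+1}=0$ for $m\ge2$. Solve $D_3=0$ for $f_5$, using \eqref{SLOPE}, and then
$D_4=0$ for $\delta_7$, using (b). For $m=3,4,\dots$ solve $D_{2m-1}=0$ for
$f_{3m-1}$, and then $D_{2m}=0$ for $f_{3m}$.

Each of these last steps is possible. Indeed, \eqref{E} expresses $\delta_{2j}$
through the odd $\delta_i$ and the $f_i$ with $i\le2j-2$, so the $\delta_i$ which
occur in the equation do not involve its unknown. By \eqref{SLOPE}, the equation
is then affine in the unknown with non-zero slope. Later choices do not affect
earlier equations. We obtain two real formal series with the same $c$ and the
same $b_{N,m}$ for $N=2,4$ and all $m$. By Borel's lemma they are the Taylor
series of smooth germs.
\end{proof}

\end{document}
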